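# On the width needed for the neural network flow to reach the critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterating an autoencoder generates a flow of spin configurations, which has been claimed to converge to the critical point of the 2-$d$ Ising model. The evidence against this claim comes from particular trained networks. We prove results that hold for all weights. If the last hidden layer has fewer than $0.0997$ units per spin, the set of all possible outputs has exponentially small critical probability, whatever the encoder. With more than $0.1465$ units per spin, explicit networks keep the critical ensemble invariant, even with a nonzero reconstruction error. This answers a question of Acevedo et al. Corresponding bounds hold at every temperature, and their ratio tends to one at low and high temperature. No deterministic flow of any width reaches the critical ensemble from the ordered phase. For a single hidden layer of linear or bias-free ReLU units, any compression prevents the fixed points from forming the critical ensemble.

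## I. Introduction

Neural networks are now common tools in statistical physics [1], and their possible connection with the renormalization group has drawn much attention. One proposed link is the neural network flow, in which a network that reconstructs spin configurations is applied repeatedly to its own output.

Flows of restricted Boltzmann machines [2] and of autoencoders (AEs) [3] were reported to approach the Ising critical point from both sides. Later work questioned the correlations of the generated configurations [4] and the neural thermometer used to monitor them [5]. Acevedo et al. [6] measured the energy and magnetization along the AE-flow. They found that its endpoint depends on the hyperparameters and is not representative of the critical ensemble. They also asked whether a network can have a *statistical* fixed point, with stationary observables and a nonzero reconstruction error. Recursive trajectories of AEs have since been used to study training [7]. These studies are numerical, so they leave open what other weights or another encoder could do.

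The closest rigorous results concern thresholded linear layers. Cover counted the outputs of such a layer [8]. Polynomial layers of width about $2k$ produce every pattern with $k$ active sites [9,10], while a linear encoder needs a width of order $k^2$, up to logarithms, to recover all of them [11]. These results count patterns or treat the worst case, whereas the flow problem concerns typical configurations of an interacting system.

Here we show that the width needed to produce the Ising ensemble lies between two explicit local averages. The main step is an inequality that turns any narrow decoder into a rule for guessing each spin from the others. Since no rule guesses better than the local field, the width cannot be too small. The bounds do not meet at the critical temperature, and Sec. IV lists what remains open.

## II. Model and neural network

### A. The Ising model

We take $N=L^2$ spins $\sigma_i=\pm1$ on a periodic square lattice, with $L\ge4$ even. Let $K(\sigma)$ count the domain walls, that is, the bonds joining opposite spins. At temperature $T=1/\beta\in(0,\infty)$,

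$$\mu_T(\sigma)\propto e^{-\beta\mathcal H(\sigma)},\qquad \mathcal H=-\sum_{\langle i,j\rangle}\sigma_i\sigma_j=2K-2N .$$

Write $h_i$ for the sum of the four neighbors of $i$. Given all other spins, $\sigma_i$ has mean $t_i=\tanh\beta h_i$, and each of its values has probability at least $p=1/(1+e^{8\beta})$. The spins of one checkerboard sublattice are independent given the other sublattice.

Brackets denote infinite-volume averages in the plus state, and $c$ denotes positive constants independent of $N$ and of the network. We use three known facts.

**(F1)** Let $f$ be a local observable that is even under global spin reversal. For every $\epsilon>0$ and large $N$, its spatial average is within $\epsilon$ of $\langle f\rangle$ with probability at least $1-e^{-cN}$. This follows from the large deviation principle for Gibbs fields [12], because every Gibbs state is a mixture of the plus and minus states [13].

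**(F2)** The energy and the entropy $s(T)$ per spin increase strictly with $T$ [14]. By (F1), $-N^{-1}\ln\mu_T(\sigma)$ concentrates exponentially around $s(T)$.

**(F3)** At $T_c$ one has $\tanh2\beta=1/\sqrt2$. The spin correlations at displacements $(1,0)$, $(1,1)$ and $(2,0)$ are $1/\sqrt2$, $2/\pi$ and $1-4/\pi^2$ [14].

For neighboring sites $0$ and $1$, define

$$\rho=\frac{1-\langle\sigma_0\sigma_1\rangle}{2},\qquad \lambda=\frac{1-\langle|t_0|\rangle}{2},\qquad w=\operatorname{Prob}(h_0h_1\le0).$$

Thus $\rho$ is the fraction of bonds carrying a wall, and $\lambda$ is the error rate of the best guess of a spin from all the others. Our lower bound on the width per spin will be

$$\alpha_-(T)=\lambda+\tfrac12\tanh(2\beta)\,\max(0,\rho-w).\tag{1}$$

### B. The autoencoder

As in Ref. [6], outputs are rounded to spin values. Rounding a sigmoid output layer gives

$$F(\sigma)=\operatorname{sgn}y,\qquad y=Wz(\sigma)+b,\qquad z(\sigma)\in\mathbb R^{N_l},$$

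with $\operatorname{sgn}0=+1$. The *width* $N_l$ is the size of the last hidden layer, which is the latent space in Ref. [6]. Unless stated otherwise the encoder $z(\sigma)$ is arbitrary. Every output belongs to the *range*

$$R=\{\operatorname{sgn}(Wz+b):z\in\mathbb R^{N_l}\}.$$

The reconstruction error $\mathrm{RE}(T)$ is the mean fraction of sites at which $F(\sigma)$ differs from $\sigma$, for $\sigma$ drawn from $\mu_T$.

We write $F^n\mu$ for the ensemble obtained from $\mu$ after $n$ steps, and $\|\cdot\|\le1$ for total variation distance. The flow *reaches* $\mu_T$ if its distance from $\mu_T$ tends to zero as $N\to\infty$. Comparing ensembles is necessary, since the biases alone can store one critical-looking configuration.

## III. Results

### A. AE-flow of narrow networks

**Theorem 1.** *Let $\alpha<\alpha_-(T)$. There are $c,\delta>0$ such that, for large $N$ and all $W,b$ with $N_l\le\alpha N$,*

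$$\mu_T\big(\sigma\text{ differs from some element of }R\text{ in at most }\delta N\text{ sites}\big)\le e^{-cN}.$$

*At the critical point,*

$$\alpha_-(T_c)\ \ge\ \lambda(T_c)=\frac12-\frac1{\sqrt2}+\frac{\sqrt2\,(\pi-1)}{\pi^2}=0.09976\ldots\tag{2}$$

Consequently $\|F^n\mu-\mu_T\|\ge1-e^{-cN}$ for every initial ensemble $\mu$ and every $n\ge1$, and $\mathrm{RE}(T)\ge\delta/2$. This holds for any training, and for encoders that are deep or random. The failure is extensive: a typical equilibrium configuration differs from every possible output in a fixed fraction of its spins.

The proof begins by labelling the cells of a hyperplane arrangement by their lowest vertices. This device is known from sample compression [15] and from Wagner's bound on levels in arrangements [16]. Property (ii) below is the condition that characterizes unique sink orientations [17].

**Lemma 1.** *The range of a decoder of width $d\le N$ splits into classes $R_0,\dots,R_d$, and each $\sigma\in R$ has a partner $\tau(\sigma)\in\{\pm1\}^N$, such that within each $R_j$:*

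1. *$\tau$ differs from $\sigma$ at exactly $j$ sites;*
2. *if $\sigma\ne\sigma'$, some site $i$ has $\sigma_i\ne\sigma_i'$ and $\tau_i=\tau_i'$;*
3. *the map $\sigma\mapsto\tau$ is injective.*

We call these properties (i), (ii) and (iii).

*Proof.* We use induction on $d$. For $d=0$ there is one output, and we take $\tau=\sigma$.

Let $d\ge1$. The three properties pass to subsets, so we may enlarge $R$. After a slight increase of the biases, every original output is realized with all $y_i\neq0$, and it then survives small perturbations. We may therefore assume that any $d$ of the hyperplanes $y_i(z)=0$ meet in exactly one point, called a vertex, and that no $d+1$ meet. Each output $\sigma$ has an open cell $\{z:\sigma_iy_i(z)>0\text{ for all }i\}$.

Choose a linear function $g(z)$ that takes distinct values at the vertices and is nonconstant on every line where $d-1$ hyperplanes meet. Let $R_d$ consist of the outputs on whose cell $g$ is bounded below.

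For $\sigma\in R_d$, the minimum of $g$ on the closed cell is attained at a vertex $v$. Let $B$ index the $d$ hyperplanes through $v$, and write

$$g(z)-g(v)=\sum_{i\in B}c_i\,y_i(z).$$

The $c_i$ are nonzero, and minimality gives $\sigma_i=\operatorname{sgn}c_i$ on $B$. Off $B$ we have $\sigma_i=\operatorname{sgn}y_i(v)$. Hence $v$ determines $\sigma$. Define $\tau$ by reversing $\sigma$ on $B$, which gives (i).

If $\sigma'\in R_d$ is another output, its vertex $v'$ differs from $v$, say with $g(v')<g(v)$. Then $\sigma_iy_i(v')<0$ for some $i\in B$. That hyperplane does not contain $v'$, so $\sigma_i'=\tau_i'=-\sigma_i=\tau_i$. This is (ii).

The closed cell of $\tau$ contains $v$, and $c_iy_i\le0$ on it for all $i\in B$. So $v$ is the unique maximizer of $g$ on that cell. Thus $\tau$ determines $v$, which proves (iii).

All remaining cells meet the hyperplane $g=-A$ when $A$ is large. Their outputs lie in the range of a decoder of width $d-1$, and the induction hypothesis applies. ∎

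The partner $\tau$ is computed from the whole configuration. Nevertheless, the next lemma shows that $\tau_i$ predicts $\sigma_i$ no better than it would without access to that spin. The proof adapts the disjoint-events argument behind Tuza's set-pair inequality [18]. A related link between dimension and leave-one-out prediction appears in Ref. [19].

**Lemma 2.** *For every class $R_j$ and every $\epsilon>0$,*

$$\mu_T\Big(\sigma\in R_j,\ \sum_i\tau_i(\sigma_i-t_i)\ge2\epsilon N\Big)\le2e^{-\epsilon^2N}.$$

*Proof.* Let $S$ be one sublattice, and fix the spins outside $S$. The spins in $S$ are then independent, with laws $p_i$ and fixed means $t_i$.

For $i\in S$ and $u=\pm1$, introduce independent auxiliary spins $\xi_{i,u}$ with

$$\operatorname{Prob}(\xi_{i,u}=x)=\frac{p_i(x)\,e^{\theta u(x-t_i)}}{Z_{i,u}},\qquad\theta=2\epsilon .$$

Hoeffding's lemma gives $Z_{i,u}\le e^{\theta^2/2}$.

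To each $\sigma\in R_j$ with the prescribed outside spins, associate the event that $\xi_{i,\tau_i}=\sigma_i$ for all $i\in S$. These events are pairwise disjoint. Indeed, the site provided by (ii) must lie in $S$, and there the two events require opposite values of the same auxiliary spin. Adding their probabilities gives

$$\sum_{\sigma}\Big(\prod_{i\in S}p_i(\sigma_i)\Big)\exp\Big(\theta\sum_{i\in S}\tau_i(\sigma_i-t_i)\Big)\le e^{\theta^2N/4}.$$

By Markov's inequality, the conditional probability that $\sigma\in R_j$ and the sum over $S$ is at least $\epsilon N$ is at most $e^{-\theta\epsilon N+\theta^2N/4}=e^{-\epsilon^2N}$. Averaging over the outside spins and adding the two sublattices proves the lemma. ∎

*Proof of Theorem 1.* The partner also cannot have a much lower energy than $\sigma$. If $K(\tau)\le K(\sigma)-\epsilon N$, then $\mu_T(\sigma)\le e^{-2\beta\epsilon N}\mu_T(\tau)$. Summing and using (iii),

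$$\mu_T\big(\sigma\in R_j,\ K(\tau)\le K(\sigma)-\epsilon N\big)\le e^{-2\beta\epsilon N}.\tag{3}$$

Fix $\epsilon<(\alpha_--\alpha)/4$. Discard the events of Lemma 2 and Eq. (3) for all classes. Also discard the configurations whose spatial averages corresponding to $\rho$, $\lambda$ or $w$ deviate from those values by more than $\epsilon$. By (F1), the total discarded probability is at most $e^{-cN}$, uniformly in $W$ and $b$.

Suppose that some $\sigma\in R_j$ remains, and put $E=\{i:\tau_ih_i<0\}$. By (i), $\sum_i\tau_i\sigma_i=N-2j$. Since $|t_i|\ge\tanh2\beta$ on $E$,

$$\frac jN>\frac1{2N}\sum_i(1-\tau_it_i)-\epsilon\ \ge\ \lambda+\tanh(2\beta)\frac{|E|}N-2\epsilon.\tag{4}$$

A bond with $h_ih_{i'}>0$ and no endpoint in $E$ is not a wall of $\tau$. Therefore

$$2N(\rho-\epsilon)-\epsilon N\le K(\tau)\le2N(w+\epsilon)+4|E|,$$

so that $|E|/N\ge(\rho-w)/2-5\epsilon/4$. Inserting this bound, or $|E|\ge0$, into Eq. (4) gives $j/N>\alpha_--4\epsilon>\alpha$. This contradicts $j\le N_l$, and hence $\mu_T(R)\le e^{-cN}$.

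Reversing one spin changes a Boltzmann weight by a factor of at most $e^{8\beta}$. The configurations within $\delta N$ sites of $R$ thus have probability at most

$$\mu_T(R)\sum_{k\le\delta N}\binom Nk e^{8\beta k},$$

which is still exponentially small if $\delta$ is small.

To obtain Eq. (2), let $P_r$ be the critical probability that $|h_0|=r$. Evaluate $\langle h_0^2\rangle$ and $\langle\sigma_0h_0\rangle=\langle h_0\tanh\beta h_0\rangle$ with (F3), noting that $\tanh4\beta=2\sqrt2/3$:

$$16P_4+4P_2=8+\frac{16}\pi-\frac{16}{\pi^2},\qquad \frac{8\sqrt2}3P_4+\sqrt2\,P_2=2\sqrt2 .$$

With $x=(\pi-1)/\pi^2$, the solution is

$$P_4=3x,\qquad P_2=2-8x,\qquad P_0=5x-1.\tag{5}$$

Then $\langle|t_0|\rangle=\frac{2\sqrt2}{3}P_4+\frac1{\sqrt2}P_2=\sqrt2(1-2x)$, which gives Eq. (2). ∎

### B. Fixed points and statistical fixed points

The obstruction disappears when the width per spin exceeds the wall density.

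**Theorem 2.** *Let $\rho(T)<\alpha<1$. For large $N$ there are AEs with a first hidden layer of $O(N)$ ReLU units and a second of $N_l=\lfloor\alpha N\rfloor$ sigmoid units that achieve either of the following.*

*(a) A configuration drawn from $\mu_T$ is an exact fixed point with probability at least $1-e^{-cN}$.*

*(b) $\|F^n\mu_T-\mu_T\|\le ne^{-cN}$ for all $n$, while $\mathrm{RE}(T)\to\operatorname{Prob}(h_0=0)>0$.*

*At the critical point $\rho=(1-1/\sqrt2)/2=0.14644\ldots$, and the limiting error in (b) is $5(\pi-1)/\pi^2-1=0.0849\ldots$*

Part (b) realizes the statistical fixed point asked for in Ref. [6]. The entire ensemble, and with it every observable, is stationary for exponentially many steps, although the spins keep changing.

Number the sites $1,\dots,N$ along a path that snakes through the rows. For a configuration $\eta$, set $\eta_{N+1}=1$, $\omega_i=(1-\eta_i\eta_{i+1})/2$ and $n_w(\eta)=\sum_i\omega_i$. Then $n_w$ is at most $L$ plus the number of walls on horizontal bonds. By (F1),

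$$\mu_T(n_w\ge N_l)\le e^{-cN}.\tag{6}$$

The decoder in the next lemma is the classical polynomial one [9,10]. The lemma adds an explicit encoder for it.

**Lemma 3.** *For any map $G$ of spin configurations, there is an AE with a ReLU layer followed by $N_l$ sigmoid units such that $F(\sigma)=G(\sigma)$ whenever $n_w(G(\sigma))<N_l$. If each spin of $G(\sigma)$ depends on boundedly many input spins, the ReLU layer has $O(N)$ units.*

*Proof.* The indicator that $r$ given spins equal a pattern $\pi$ is $\mathrm{ReLU}(\sum_j\pi_j\sigma_j-r+1)$. So the variables $\omega_i$ of $\eta=G(\sigma)$ are sums of first-layer units. Put

$$P(x)=\prod_{i=1}^N\big(x-i-\tfrac12\big)^{\omega_i}.$$

At a site $k$, the sign of $P(k)$ is $\prod_{i\ge k}\eta_i\eta_{i+1}=\eta_k$.

Take nodes $x_a=N+a$ for $a=1,\dots,N_l$, with Lagrange basis polynomials $\ell_a$. Define

$$z_a=\operatorname{sigmoid}\Big(-\Lambda+\sum_i\omega_i\ln\big(x_a-i-\tfrac12\big)\Big),\qquad y_k=e^{\Lambda}\sum_a\ell_a(k)\,z_a .$$

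As $\Lambda\to\infty$ we have $e^\Lambda z_a\to P(x_a)$. If $\deg P=n_w(\eta)<N_l$, interpolation gives $y_k\to P(k)\ne0$. There are finitely many inputs, so one finite $\Lambda$ makes all these signs correct. ∎

*Proof of Theorem 2.* For (a), take $G$ to be the identity and use Eq. (6).

For (b), let $G$ be one sweep of the Q2R automaton [20]. It reverses every spin with $h_i=0$ on the first sublattice, and then does the same on the second. Each half-step is an energy-preserving involution, so it preserves $\mu_T$. The mean fraction of spins changed by a sweep is therefore $\mu_T(h_0=0)$.

Each of $G(\sigma),\dots,G^n(\sigma)$ has law $\mu_T$. By Eq. (6), the orbits of $F$ and $G$ agree for $n$ steps except with probability $ne^{-cN}$. The critical values follow from (F3) and Eq. (5). ∎

### C. Dependence of the required width on temperature

Let $\alpha_*(T)$ be the infimum of the widths per spin for which some sequence of AEs has $\mathrm{RE}(T)\to0$.

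**Corollary.** *At every temperature, $\alpha_-(T)\le\alpha_*(T)\le\rho(T)$. In particular,*

$$0.0997<\alpha_*(T_c)<0.1465 .$$

*Moreover $\alpha_*\to1/2$ as $T\to\infty$, and*

$$\alpha_*(T)=2e^{-8\beta}\big(1+O(e^{-4\beta})\big)\qquad(T\to0).\tag{7}$$

*Proof.* The bounds are Theorems 1 and 2. As $T\to\infty$, both $\lambda$ and $\rho$ tend to $1/2$.

At low temperature we use the standard contour expansion of the plus state. Isolated reversed spins give $\rho=2e^{-8\beta}(1+O(e^{-4\beta}))$. Sites with $|h_0|=4$ give $\lambda\ge e^{-8\beta}(1-O(e^{-8\beta}))$.

If $h_0h_1\le0$, then one of the two sites has at least two negative neighbors. These two are not adjacent, so the contours enclosing them have total length at least $8$. The Peierls estimate gives $w=O(e^{-16\beta})$. Equation (1) now yields $\alpha_-\ge2e^{-8\beta}(1-O(e^{-4\beta}))$, which matches $\rho$. ∎

Counting outputs does not give these bounds. Cover's formula [8] bounds $N^{-1}\ln|R|$ asymptotically by the binary entropy of $\alpha$, for $\alpha\le1/2$. Comparing with $s(T)$ gives only $\alpha_*\ge0.091$ at $T_c$, and half of the correct value (7) at low temperature.

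### D. Flow dependence on the initial temperature

Reference [3] reported convergence to the critical point from both phases. For deterministic networks the two sides are different.

**Theorem 3.** *Fix a target temperature $T$.*

*(a) If $T_i<T$, then for large $N$ every deterministic network, of any size, satisfies $\|F^n\mu_{T_i}-\mu_T\|\ge1-e^{-cN}$ for all $n$.*

*(b) If $\rho(T)<\alpha<1$, there is one sequence of AEs of width $\lfloor\alpha N\rfloor$ such that $\sup_{n\ge1}\|F^n\mu_{T_i}-\mu_T\|\to0$ for every $T_i\ge T$. Their first hidden layer may be exponentially large.*

Part (a) is an elementary consequence of entropy, but it excludes the low-temperature half of the claim for every deterministic AE. Part (b) shows that any temperature can be made the endpoint of the flow from above. Convergence to $T_c$ from the paramagnet would therefore not single out criticality.

*Proof.* (a) By (F2), all but $e^{-cN}$ of $\mu_{T_i}$ is carried by at most $e^{N(s(T_i)+\epsilon)}$ configurations. Their image under $F^n$ is no larger. Outside a set of $\mu_T$-probability $e^{-cN}$, each configuration has $\mu_T$-probability at most $e^{-N(s(T)-\epsilon)}$. If $2\epsilon<s(T)-s(T_i)$, the image has exponentially small $\mu_T$-probability.

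(b) Choose an energy window $\Omega$ of width $o(N)$ around the mean energy at $T$, with $\mu_T(\Omega)\to1$. Let $A=\Omega\cap\{n_w<N_l\}$. Then $\mu_T(A)\to1$ and $|A|\le e^{N(s(T)+o(1))}$.

Consider an energy level outside $\Omega$ that has at least $N|A|$ configurations. By rounding probabilities, we can map it into $A$ so that the image of its uniform distribution is within $1/N$ of $\mu_T(\cdot\mid A)$. Define $G$ in this way on all such levels and as the identity elsewhere. Let $F$ be given by Lemma 3. It fixes every element of $A$, which settles the case $T_i=T$.

Now let $T_i>T$. There are at most $2N+1$ levels, so those of $\mu_{T_i}$-probability below $N^{-2}$ can be neglected. By (F2), with probability tending to one, the input lies in a level outside $\Omega$ with at least $N^{-2}e^{N(s(T_i)-\epsilon)}$ elements. For small $\epsilon$ this exceeds $N|A|$. Given its level, the input is uniform. Hence one step brings the ensemble within $o(1)$ of $\mu_T(\cdot\mid A)$, which $F$ leaves unchanged. ∎

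### E. Networks with a single hidden layer

We now restrict the encoder to $z_a=\varphi\big((U\sigma)_a+c_a\big)$, the architecture of Ref. [6]. For a family of activations the obstruction then extends to every compression ratio.

**Theorem 4.** *Suppose that for each hidden unit there is a constant $\kappa_a$ with*

$$\varphi(c_a+x)-\varphi(c_a-x)=\kappa_ax\quad\text{for all }x.\tag{8}$$

*For every $\alpha<1$ there is $\epsilon(\alpha,T)>0$ such that $\mathrm{RE}(T)\ge\epsilon(\alpha,T)$ for all $N$ and all weights with $N_l\le\alpha N$. Hence every ensemble of fixed points is at distance at least $\epsilon(\alpha,T)$ from $\mu_T$.*

Condition (8) holds for linear units with any biases. It also holds for ReLU, leaky ReLU, softplus and GELU units with $c_a=0$, when inputs are written as $\pm1$. Output biases are unrestricted. The range $\alpha<1$ is optimal, since $N$ linear units can copy the input.

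*Proof.* By Eq. (8), $y(\sigma)-y(-\sigma)=M\sigma$, where $M=W\operatorname{diag}(\kappa)U$ has rank at most $\alpha N$. If site $k$ is reconstructed correctly for both $\sigma$ and $-\sigma$, then $\sigma_k(M\sigma)_k>0$. Spin-reversal symmetry gives

$$\mathrm{RE}(T)\ge\frac1{2N}\sum_k\mu_T\big(\sigma_k(M\sigma)_k\le0\big).\tag{9}$$

*Step 1: many diagonal entries of $M$ are small.* The construction resembles partial colorings in discrepancy theory [21]. Put $C=2/(1-\alpha)$ and $V=\ker M$, with orthogonal projector $\Pi$. Consider positive definite operators $\Gamma$ on $V$, extended by zero to $\mathbb R^N$, with all $\Gamma_{jj}\le1$. Among them maximize

$$\ln\det\nolimits_V\Gamma-\operatorname{tr}\Gamma/C .$$

A maximizer exists because $\operatorname{tr}\Gamma\le N$ and the objective tends to $-\infty$ at singular operators. The problem is concave and $\Pi/2$ is strictly feasible. The Lagrange conditions therefore give

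$$\Gamma^{-1}=\Pi\,(C^{-1}+D)\,\Pi\quad\text{on }V,$$

where $D\ge0$ is diagonal and supported on $I=\{k:\Gamma_{kk}=1\}$.

It follows that $\Gamma\le C$, and that every vector of $V$ vanishing on $I$ is an eigenvector with eigenvalue $C$. Thus $C(\dim V-|I|)\le N$, which gives $|I|\ge(1-\alpha)N/2$.

Fix $k\in I$ and let $\gamma\in V$ be the $k$th column of $\Gamma$. Then $\gamma_k=1$, $|\gamma_j|\le1$ and $\sum_j\gamma_j^2=(\Gamma^2)_{kk}\le C$. Since $M\gamma=0$,

$$M_{kk}\le\sum_{j\ne k}|M_{kj}||\gamma_j|.\tag{10}$$

*Step 2: the sites with large $\gamma_j$.* Let $J=\{j\ne k:|\gamma_j|>p/2\}$, so that $|J|\le4C/p^2$. Let $J'$ contain the other sites different from $k$, and put

$$Y=\sum_{j\in J'}M_{kj}\sigma_j,\qquad\theta=\sum_{j\in J'}|M_{kj}||\gamma_j| .$$

Suppose that $|Y|\ge\theta$. Choose $\sigma_k$ with $\sigma_kY\le0$, and choose the spins in $J$ with $\sigma_kM_{kj}\sigma_j\le0$. Equation (10) then gives $\sigma_k(M\sigma)_k\le0$. Given the spins in $J'$, this choice has probability at least $p^{1+|J|}$.

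*Step 3: the remaining sites.* We bound $\mu_T(|Y|\ge\theta)$ from below. The part $S$ of $J'$ on one of the sublattices contributes at least $\theta/2$ to $\theta$. Condition on all spins outside $S$, and let $u$ be the sign of the conditional mean of $Y$.

Let $\nu$ be the product law on $S$ whose means are $t_j+2u|\gamma_j|\operatorname{sgn}M_{kj}$. Each mean is shifted by at most $p$, so every spin value still has probability at least $p/2$. Under $\nu$, the mean of $uY$ is at least $\theta$.

The centered sum $X=u(Y-\mathbb E_\nu Y)$ satisfies $\mathbb E_\nu X^4\le(4/p)(\mathbb E_\nu X^2)^2$, by independence. The Hölder and Cauchy–Schwarz inequalities give

$$\frac p4\,\mathbb E_\nu X^2\le(\mathbb E_\nu|X|)^2=4\big(\mathbb E_\nu\max(X,0)\big)^2\le4\,\mathbb E_\nu X^2\;\nu(X\ge0).$$

Hence $\nu(|Y|\ge\theta)\ge p/16$. This is also true if $X$ vanishes identically.

Since $1-t_j^2\ge2p$, the likelihood ratio of $\nu$ to the conditional Gibbs law has second moment

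$$\prod_{j\in S}\Big(1+\frac{4\gamma_j^2}{1-t_j^2}\Big)\le e^{2C/p}.$$

Another application of Cauchy–Schwarz yields $\mu_T(|Y|\ge\theta)\ge(p/16)^2e^{-2C/p}$. Summing over $k\in I$ in Eq. (9) proves the theorem with

$$\epsilon(\alpha,T)=\frac{1-\alpha}4\;p^{\,1+4C/p^2}\Big(\frac p{16}\Big)^2e^{-2C/p}.$$

The last assertion holds because the fixed points have $\mu_T$-probability at most $1-\mathrm{RE}(T)$. ∎

Some condition on the activation is necessary in Theorem 4.

**Proposition.** *For $k<N/2$, a single hidden layer of $2k+2$ tanh units can fix every configuration with at most $k$ minority spins.*

*Proof.* Let $m$ be the magnetization per spin, $u=\operatorname{sgn}m$, and $D$ the set of minority sites. Put

$$q_j(x)=(x-j)^2-\tfrac14,\qquad P_D=\prod_{j\in D}q_j,\qquad Q=\prod_{j=1}^Nq_j .$$

Then $\deg P_D\le2k$ and $\sigma_i=u\operatorname{sgn}P_D(i)$. With nodes $x_a=N+a$ for $a=1,\dots,2k+1$, take

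$$z_0=\tanh(2\Lambda m),\qquad z_a=\tanh\Big(\Lambda m+\tfrac14\sum_j\sigma_j\ln q_j(x_a)\Big).$$

We have $u\sum_j\sigma_j\ln q_j=\ln Q-2\ln P_D$ at each node. Expanding the tails of tanh as $\Lambda\to\infty$,

$$Q(x_a)^{1/2}(z_0-z_a)=2u\,e^{-2\Lambda|m|}\big(P_D(x_a)+o(1)\big).$$

Thus $y_i=\sum_a\ell_a(i)\,Q(x_a)^{1/2}(z_0-z_a)$ has the sign of $\sigma_i$ for large $\Lambda$. ∎

Below $T_c$, $|m|$ converges in probability to the spontaneous magnetization $m_s=(1-\sinh^{-4}2\beta)^{1/8}$ [14]. Any width per spin above $1-m_s$ therefore suffices. Since $1-m_s\sim2e^{-8\beta}$ as $T\to0$, a single tanh layer attains the optimal value (7) to leading order.

## IV. Conclusions

The numerical finding of Ref. [6], that the AE-flow does not produce the critical ensemble, holds for all weights in three situations:

- the width is below $0.0997N$, for any encoder;
- the flow is deterministic and starts in the ordered phase, for any width;
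- the flow ends at fixed points of a single hidden layer satisfying Eq. (8), for any compression ratio below one.

It does not extend to all autoencoders. Above $0.1465N$, explicit networks have the critical ensemble as an exact or a statistical fixed point. Both the obstruction and the construction are governed by local averages and apply at every temperature.

Several questions remain open. We have not determined $\alpha_*(T_c)$, and the ratio $128/900$ studied in Ref. [6] lies between our bounds. At that ratio, we have not settled the case of a single biased ReLU or sigmoid layer started at or above $T_c$. Apart from Theorem 4, the bounds on Gibbs ensembles are statements about large $N$, and the constant in Theorem 4 is very small. Networks that sample their outputs instead of rounding them are not covered. Finally, our constructions use very large weights, and we do not claim that training finds them.

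## V. Data availability

No data were generated and no simulations were performed.

## References

1. G. Carleo et al., Rev. Mod. Phys. **91**, 045002 (2019).
2. S. Iso, S. Shiba and S. Yokoo, Phys. Rev. E **97**, 053304 (2018); S. Shiba Funai and D. Giataganas, Phys. Rev. Research **2**, 033415 (2020).
3. D. Giataganas, C.-Y. Huang and F.-L. Lin, arXiv:2102.05219.
4. E. de Mello Koch, R. de Mello Koch and L. Cheng, arXiv:1906.05212.
5. R. Veiga and R. Vicente, arXiv:2006.10176.
6. S. Acevedo, C. A. Lamas, A. Costa Duran, M. B. Sturla and T. S. Grigera, *On the neural network flow of spin configurations*, arXiv:2203.06652.
7. M. Weinmann and M. Klopotek, arXiv:2607.10285.
8. T. M. Cover, IEEE Trans. Electron. Comput. **EC-14**, 326 (1965).
9. N. Alon, P. Frankl and V. Rödl, *Geometrical realization of set systems and probabilistic communication complexity*, Proc. FOCS (1985).
10. A. Grivas, A. Vergari and A. Lopez, arXiv:2310.10443.
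11. N. Garg, J. Kleinberg and K. Peng, arXiv:2602.11246.
12. H.-O. Georgii, *Gibbs Measures and Phase Transitions*, 2nd ed. (de Gruyter, 2011), Ch. 15.
13. M. Aizenman, Commun. Math. Phys. **73**, 83 (1980); proved independently by Y. Higuchi.
14. B. M. McCoy and T. T. Wu, *The Two-Dimensional Ising Model* (Harvard University Press, 1973); G. Benettin, G. Gallavotti, G. Jona-Lasinio and A. L. Stella, Commun. Math. Phys. **30**, 45 (1973).
15. S. Ben-David and A. Litman, Discrete Appl. Math. **86**, 3 (1998); B. I. P. Rubinstein and J. H. Rubinstein, arXiv:0911.3633.
16. U. Wagner, *On a geometric generalization of the Upper Bound Theorem*, Proc. FOCS (2006), p. 635.
17. T. Szabó and E. Welzl, *Unique sink orientations of cubes*, Proc. FOCS (2001).
18. Z. Tuza, Graphs Combin. **3**, 75 (1987).
19. D. Haussler, N. Littlestone and M. K. Warmuth, Inf. Comput. **115**, 248 (1994).
20. G. Y. Vichniac, Physica D **10**, 96 (1984).
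21. S. Lovett and R. Meka, SIAM J. Comput. **44**, 1573 (2015).
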